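\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\wh}{\widehat}
\newcommand{\ee}{\mathrm e}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title{A pigeonhole argument disproves both directions of Fuglede's conjecture in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fuglede conjectured that the sets with an orthogonal basis of exponentials are exactly the translational tiles. Tao Zhang recently disproved both implications in the plane by transferring counterexamples from a finite group. We give a short, self-contained proof of his theorem that works directly in $\R^2$. Its arithmetic input is the identity $2+6+12\equiv3+4+13\equiv10+14+16\equiv0\pmod{20}$, and a single pigeonhole argument supplies the obstruction in both directions. The two counterexamples can be taken to be finite unions of unit squares.
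\end{abstract}

\section{Introduction}

Write $\ee(t)=\exp(2\pi it)$, and let $\Omega\subset\R^d$ be bounded and measurable, with measure $\abs\Omega>0$. A \emph{spectrum} of $\Omega$ is a set $\Lambda\subset\R^d$ for which the functions $\abs\Omega^{-1/2}\ee(\lambda\cdot x)$, $\lambda\in\Lambda$, form an orthonormal basis of $L^2(\Omega)$. We call $\Omega$ \emph{spectral} if it has a spectrum. We say that $\Omega$ \emph{tiles} with a countable set $T\subset\R^d$ if
\[
  \sum_{t\in T}\one_\Omega(x-t)=1\qquad\text{almost everywhere},
\]
and we then call $\Omega$ a \emph{translational tile}.

Fuglede \cite{F74} proposed that these two classes of sets coincide. For convex bodies they do, by Iosevich, Katz, and Tao \cite{IKT03} in the plane and by Lev and Matolcsi \cite{LM22} in general. The first spectral set that does not tile was found by Tao \cite{T04} in dimension five, and examples in dimensions four and three followed \cite{M05,KM06b}. Tiles without spectra were found in the same three dimensions in \cite{KM06a,FR06,FMM06}. The planar case was settled twenty years later by Zhang \cite{Z26}. For recent work on cyclic groups, which govern the problem on the line, see \cite{FK26,TZ26}.

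Our purpose is to give a simpler proof of Zhang's theorem.

\begin{theorem}[Zhang \cite{Z26}]\label{thm:main}
The plane contains a bounded translational tile with no spectrum, and also a bounded spectral set that is not a translational tile. Both can be chosen to be finite unions of unit squares.
\end{theorem}

The proof in \cite{Z26}, which is the only one known to us, begins with a $12$-point subset of $\Z_{12}^2$. One parity argument shows that three of its tiling complements have no common spectrum, and another shows that three of its spectra have no common tiling complement. Two layering arguments then yield counterexamples in $\Z_{60}\times\Z_{12}$. These are carried to $\Z^2$ and on to $\R^2$ by a transference principle, whose spectral half is quoted from \cite{KM06a}.

We begin instead with a $10$-point set $E$ that has a threefold symmetry modulo $20$, so that a single check establishes everything we need about it. The obstruction is a system of fifteen sets that covers each of $75$ points twice: among any eight of the points, two lie in a common set. This count works directly in the plane. It produces a compact set $K$ such that every tiling by a nonnegative function of integral $10$ uses two translations whose difference lies in $K$ (Proposition~\ref{prop:eight}). Applying this to $\one_\Omega$ and to a rescaling of $\abs{\wh{\one_\Omega}}^2$ gives the two halves of the theorem. No transference principle is needed, and the only results we use without proof are those of Parseval, Plancherel, and Tonelli. We make no attempt to match the small size of Zhang's examples.

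Several ideas come from earlier work. Using one seed set for both directions, together with a parity obstruction, is the plan of \cite{Z26}. Placing different complements or spectra of a seed in different layers is the method of \cite{KM06a,FR06,FMM06}; see \cite{DJ13} for a Euclidean version. Complements are pulled back from a cyclic group, so that their Fourier transforms do not vanish at prescribed points, as in \cite[Section~3]{FMM06}. The view of a spectrum as a tiling set for $\abs{\wh{\one_\Omega}}^2$ is due to Kolountzakis; see \cite{K04}. Finally, an odd number of orthogonal bases with each vector in two of them is the pattern of the parity proofs of the Kochen--Specker theorem \cite{CEG96,L16}. What we add is the set $E$, the realization of that pattern by characters of $\Z_{20}^2$ restricted to $E$, and the direct planar argument.

Section~\ref{sec:pre} introduces $E$ and proves the pigeonhole statement. The tile is built in Section~\ref{sec:tile} and the spectral set in Section~\ref{sec:spectral}. These last two sections are independent of each other.

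\section{Preliminaries}\label{sec:pre}

For a bounded set $\Omega\subset\R^2$ of positive measure and a finite set $B\subset\Z^2$, put
\[
  \wh{\one_\Omega}(\xi)=\int_\Omega\ee(\xi\cdot x)\,dx,
  \qquad
  \wh{\one_B}(\xi)=\sum_{b\in B}\ee(\xi\cdot b).
\]
We write $A\oplus B=\Z^2$ if each point of $\Z^2$ equals $a+b$ for exactly one pair $(a,b)\in A\times B$.

\subsection{A ten-point seed}

Each of the triples $(0,0,0)$, $(2,6,12)$, $(3,4,13)$, $(10,14,16)$ has sum $0$ modulo $20$. Taking their cyclic shifts and keeping the first two coordinates, we obtain
\[
  E=\{(0,0),\ (2,6),(6,12),(12,2),\ (3,4),(4,13),(13,3),\ (10,14),(14,16),(16,10)\}.
\]
Let $\pi_1(x,y)=x$, $\pi_2(x,y)=y$, and $\pi_3(x,y)=-x-y$.

\begin{lemma}\label{lem:seed}
Let $j\in\{1,2,3\}$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The twenty numbers $\pi_j(p)$ and $\pi_j(p)+5$, for $p\in E$, form a complete residue system modulo $20$.
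\item If $k$ is an integer with $20\nmid k$ and $k\not\equiv2\pmod4$, then $\sum_{p\in E}\ee(k\pi_j(p)/20)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Modulo $20$, the number $\pi_j(p)$ is the $j$th entry of the shifted triple from which $p$ came. It therefore runs through $\{0,2,3,4,6\}+\{0,10\}$. Since $\{0,2,3,4,6\}$ is a complete residue system modulo $5$, this gives (i). By (i), the sum in (ii) multiplied by $1+\ee(k/4)$ equals $\sum_{m=0}^{19}\ee(km/20)=0$, and $1+\ee(k/4)\ne0$.
\end{proof}

\subsection{Fifteen lines and eight points}

Let $D=\{0,1,4,5,8,9,12,13,16,17\}$. For each $c\in\{0,4,8,12,16\}$, consider the row, the column, and the diagonal
\[
  \{(a,c):a\in D\},\qquad
  \{(c+1,a):a\in D\},\qquad
  \{(a,(a+c)\bmod20):a\in D\}.
\]
We call these fifteen $10$-point subsets of $\{0,\dots,19\}^2$ \emph{lines}, and list them as $V_0,\dots,V_{14}$. Their union $W$ has the following two properties.
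\begin{enumerate}[label=\textnormal{(L\arabic*)}]
\item\label{L1} The set $W$ has $75$ points, and each of them lies on exactly two lines.
\item\label{L2} The difference of two points of a line is congruent modulo $20$ to $(k,0)$, $(0,k)$, or $(k,k)$, where $k\not\equiv2\pmod4$. If the points are distinct, then $20\nmid k$.
\end{enumerate}
Indeed, divide $\{0,\dots,19\}^2$ into classes modulo $4$, each with $25$ points. The rows partition the union of the classes $(0,0)$ and $(1,0)$. The columns do the same for $(1,0)$ and $(1,1)$, and the diagonals for $(1,1)$ and $(0,0)$. This gives \ref{L1}. Property \ref{L2} holds because the elements of $D$ are distinct modulo $20$ and congruent to $0$ or $1$ modulo $4$.

Put $s=0.97$, so that $s<1$ and $75s^2>70$, and define the compact set
\[
  K=\bigcup_{\ell=0}^{14}\bigl(V_\ell-V_\ell+[-s,s]^2\bigr)\subset(-20,20)^2.
\]

\begin{proposition}\label{prop:eight}
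Let $f\ge0$ be a measurable function on $\R^2$ with $\int f=10$, and let $T\subset\R^2$ be a countable set such that $\sum_{t\in T}f(x-t)=1$ almost everywhere. Then $t-t'\in K$ for some distinct $t,t'\in T$.
\end{proposition}

\begin{proof}
The set $X=W+[0,s]^2$ has area $75s^2$. Integrating the hypothesis over $X$ gives
\[
  70<\abs X=\int_{\R^2}f(y)\,\#\bigl((y+T)\cap X\bigr)\,dy.
\]
Since $\int f=10$, some translate $y+T$ has at least eight points in $X$. By \ref{L1}, each of these points lies in two of the fifteen sets $V_\ell+[0,s]^2$. As $2\cdot8>15$, one of the sets contains two of the points, and their difference belongs to $K$.
\end{proof}

\section{A tile with no spectrum}\label{sec:tile}

We construct a tile whose Fourier transform has no zero on $\frac1{20}K$. Put $\Gamma=E+20\Z^2$.

\begin{theorem}\label{thm:tile}
There is a finite union $\Omega_-$ of axis-parallel rectangles with rational vertices that tiles $\R^2$ with $\Gamma$ and is not spectral.
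\end{theorem}

\subsection{Three complements of the seed}

With $m$ ranging over $0,1,\dots,19$, define the $40$-point sets
\[
  B_1=\{(0,m),(5,m)\},\qquad
  B_2=\{(m,0),(m,5)\},\qquad
  B_3=\{(m,-m),(m-5,-m)\}.
\]

\begin{lemma}\label{lem:complements}
We have $B_j\oplus\Gamma=\Z^2$ for $j=1,2,3$, and the three functions $\wh{\one_{B_j}}$ have no common zero on $\frac1{20}K$.
\end{lemma}

\begin{proof}
The set $B_j$ is a system of representatives modulo $20\Z^2$ for the integer points at which $\pi_j\equiv0$ or $5\pmod{20}$. Given $n\in\Z^2$, Lemma~\ref{lem:seed}(i) shows that $n-p$ is such a point for exactly one $p\in E$. Hence $B_j\oplus\Gamma=\Z^2$.

The zero set of $g(t)=\sum_{m=0}^{19}\ee(mt/20)$ is $\Z\setminus20\Z$, and the values of the three transforms at $\xi/20$ are
\[
  \bigl(1+\ee(\xi_1/4)\bigr)g(\xi_2),\qquad
  \bigl(1+\ee(\xi_2/4)\bigr)g(\xi_1),\qquad
  \bigl(1+\ee(-\xi_1/4)\bigr)g(\xi_1-\xi_2).
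\]
Suppose that all three vanish for some $\xi=d+u$, where $d\in V_\ell-V_\ell$ and $u\in[-s,s]^2$. By \ref{L2}, neither coordinate of $d$ lies in $2+4\Z$. Since $s<1$, the same is true of $\xi$, so the first factor in each product is nonzero. Thus $\xi_1$, $\xi_2$, and $\xi_1-\xi_2$ all lie in $\Z\setminus20\Z$. In particular $u=0$ and $\xi=d$. But by \ref{L2}, one of $d_1$, $d_2$, and $d_1-d_2$ is divisible by $20$, a contradiction.
\end{proof}

\subsection{Interleaving the complements}

List the $120$ translates $B_j-b$, where $j\in\{1,2,3\}$ and $b\in B_j$, as $C_0,\dots,C_{119}$. By Lemma~\ref{lem:complements}, each satisfies $C_r\oplus\Gamma=\Z^2$, and
\begin{equation}\label{eq:positive}
  F:=\sum_{r=0}^{119}\wh{\one_{C_r}}
  =\sum_{j=1}^3\abs{\wh{\one_{B_j}}}^2>0
  \qquad\text{on }\tfrac1{20}K.
\end{equation}
For an integer $N\ge1$, cut $[0,1)^2$ into $120N$ equal half-open vertical strips. Let $S$ be the union of every $120$th strip, starting with the leftmost one, and put $h=(\frac1{120N},0)$. The sets $S+rh$, $0\le r<120$, partition $[0,1)^2$. Define
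\[
  \Omega_-=\bigcup_{r=0}^{119}(S+rh+C_r).
\]
This is a disjoint union of translates of $S$, and $\abs{\Omega_-}=40$.

\begin{proof}[Proof of Theorem~\ref{thm:tile}]
The $\Gamma$-translates of $S+rh+C_r$ partition $S+rh+\Z^2$, and these last sets partition $\R^2$ as $r$ varies. So $\Omega_-$ tiles with $\Gamma$ for every $N$.

Its Fourier transform is
\[
  \wh{\one_{\Omega_-}}(\eta)
  =\wh{\one_S}(\eta)\sum_{r=0}^{119}\ee(rh\cdot\eta)\,\wh{\one_{C_r}}(\eta).
\]
Let $\eta\in\frac1{20}K\subset(-1,1)^2$. The first factor is nonzero, because
\[
  \wh{\one_S}(\eta)\sum_{r=0}^{119}\ee(rh\cdot\eta)=\wh{\one_{[0,1)^2}}(\eta)\ne0.
\]
Since $\abs{rh\cdot\eta}<1/N$, the second factor tends to $F$ uniformly on $\frac1{20}K$ as $N\to\infty$. By \eqref{eq:positive} and compactness, we can therefore fix $N$ so that $\wh{\one_{\Omega_-}}$ has no zero on $\frac1{20}K$.

Suppose that $\Omega_-$ has a spectrum $\Lambda$, which is necessarily countable. Parseval's identity for the function $\ee(\eta\cdot x)$ on $\Omega_-$ reads
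\[
  \sum_{\lambda\in\Lambda}\abs{\wh{\one_{\Omega_-}}(\eta-\lambda)}^2=40^2
  \qquad(\eta\in\R^2).
\]
Put $f(\xi)=40^{-2}\abs{\wh{\one_{\Omega_-}}(\xi/20)}^2$ and $T=20\Lambda$. Then $\sum_{t\in T}f(\xi-t)=1$, and Plancherel's theorem gives $\int f=40^{-2}\cdot20^2\cdot40=10$. By Proposition~\ref{prop:eight}, there are distinct $\lambda,\lambda'\in\Lambda$ with $\lambda-\lambda'\in\frac1{20}K$. Then $\wh{\one_{\Omega_-}}(\lambda-\lambda')\ne0$, contrary to orthogonality.
\end{proof}

\section{A spectral set with no tiling}\label{sec:spectral}

We now construct a spectral set that overlaps its translate by every vector of $K$. Put
\[
  Q_\ell=\Bigl[\frac{\ell}{1000},\,1-\frac{\ell}{1000}\Bigr)^2\quad(0\le\ell\le14),
  \qquad Q_{15}=\varnothing,
  \qquad P_\ell=Q_\ell\setminus Q_{\ell+1}.
\]
Thus $P_0,\dots,P_{14}$ partition $[0,1)^2$ into fourteen thin concentric frames and a central square. We attach one line to each piece.

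\begin{theorem}\label{thm:spectral}
The set
\[
  \Omega_+=\bigcup_{\ell=0}^{14}(P_\ell+V_\ell)
\]
has spectrum $\frac1{20}E+\Z^2$ and is not a translational tile.
\end{theorem}

\subsection{Lines and frames}

\begin{lemma}\label{lem:unitary}
For each $\ell$, the matrix $10^{-1/2}\bigl(\ee(-p\cdot v/20)\bigr)_{p\in E,\,v\in V_\ell}$ is unitary.
\end{lemma}

\begin{proof}
The matrix is square and its columns are unit vectors. For distinct $v,v'\in V_\ell$, property \ref{L2} provides $j$ and $k$, with $20\nmid k$ and $k\not\equiv2\pmod4$, such that $p\cdot(v-v')\equiv k\pi_j(p)\pmod{20}$ for all $p$. (For a diagonal, replace $k$ by $-k$.) The columns are therefore orthogonal by Lemma~\ref{lem:seed}(ii).
\end{proof}

\begin{lemma}\label{lem:frames}
For each $\ell$ and each $u\in[-s,s]^2$, the set $P_\ell\cap(P_\ell+u)$ has positive area.
\end{lemma}

\begin{proof}
By symmetry, assume that $u_1,u_2\ge0$. The side of $Q_\ell$ is at least $0.972>s$, so $Q_\ell\cap(Q_\ell+u)$ is a rectangle of positive area. Its lower right corner lies on the right side of $Q_\ell$ and on the bottom side of $Q_\ell+u$. Every point of the rectangle at distance less than $1/1000$ from this corner thus belongs to both $P_\ell$ and $P_\ell+u$.
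\end{proof}

\subsection{Spectrality and the failure of tiling}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
The sets $P_\ell+v$, with $v\in V_\ell$, are pairwise disjoint, so $\abs{\Omega_+}=10$. Given $\varphi\in L^2(\Omega_+)$ and $p\in E$, define $\varphi_p$ on $[0,1)^2$ by
\[
  \varphi_p(x)=\ee(-p\cdot x/20)\sum_{v\in V_\ell}\varphi(x+v)\,\ee(-p\cdot v/20)
  \qquad(x\in P_\ell).
\]
For $\lambda=p/20+n$ with $n\in\Z^2$, the integral $\int_{\Omega_+}\varphi(x)\ee(-\lambda\cdot x)\,dx$ is the $n$th Fourier coefficient of $\varphi_p$. Lemma~\ref{lem:unitary} gives $\sum_{p\in E}\abs{\varphi_p(x)}^2=10\sum_{v\in V_\ell}\abs{\varphi(x+v)}^2$ on $P_\ell$. Hence, by Parseval's identity on the unit square,
\[
  \sum_{\lambda\in\frac1{20}E+\Z^2}
  \Bigl\lvert\int_{\Omega_+}\varphi(x)\ee(-\lambda\cdot x)\,dx\Bigr\rvert^2
  =\sum_{p\in E}\int_{[0,1)^2}\abs{\varphi_p}^2
  =10\int_{\Omega_+}\abs\varphi^2.
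\]
So the unit vectors $10^{-1/2}\ee(\lambda\cdot x)$ satisfy Parseval's identity in $L^2(\Omega_+)$. This makes them complete, and taking $\varphi$ to be one of them shows that they are orthogonal. Thus $\frac1{20}E+\Z^2$ is a spectrum.

Suppose that $\Omega_+$ tiles with $T$. Proposition~\ref{prop:eight}, applied to $f=\one_{\Omega_+}$, gives distinct $t,t'\in T$ with $t-t'=v-v'+u$, where $v,v'\in V_\ell$ for some $\ell$ and $u\in[-s,s]^2$. Then
\[
  (\Omega_++t')\cap(\Omega_++t)
  \supseteq(P_\ell+v+t')\cap(P_\ell+v'+t)
  =v+t'+\bigl(P_\ell\cap(P_\ell+u)\bigr).
\]
By Lemma~\ref{lem:frames}, this set has positive area, which is impossible in a tiling.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Spectrality and tiling are both invariant under dilation, and the sets $120N\,\Omega_-$ and $1000\,\Omega_+$ are finite unions of unit squares. By Theorems~\ref{thm:tile} and~\ref{thm:spectral}, they are the required examples.
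\end{proof}

\end{document}
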